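\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=4cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\cross}{cr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Sym}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\addtocounter{tocdepth}{-1}

\begin{document}

\title[Area law with arbitrary link states]{Area law for random graph states\\ with arbitrary link states}
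\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random graph states are studied in the case where the edges carry arbitrary pure states. We give each edge a random capacity, the negative logarithm of a Schmidt coefficient sampled according to its weight, and define the area of a partition as the expected maximal flow. First, for every graph, all dimensions and all link states, the average entropy of entanglement differs from this area by at most $k\log 2$, where $k$ is the number of vertices split by the partition. Next, for large dimensions, we determine the constant term with no assumption on the links or on the minimal cuts. For links that are either flat or widely spread, a class containing the tensor powers of every entangled state, the constant is an average of corrections of the kind found by Collins, Nechita and \.Zyczkowski, plus a new term of the opposite sign. The finite-dimensional bound and this last formula are also proved for Gaussian random tensor networks.
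\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement between two parts of a many-body system is often governed by the size of the surface that separates them \cite{ECP10}. Random states built on a graph are among the few ensembles for which such an \emph{area law} can be proved together with its subleading terms.

In the ensemble of Collins, Nechita and \.Zyczkowski \cite{CNZ10}, the edges of a graph $\Gamma$ hold maximally entangled pairs of local dimension $N$, and the vertices apply independent Haar unitaries. The main theorem of \cite{CNZ13} states that, for any partition $\{S,T\}$ of the subsystems,
\begin{equation}\label{eq:CNZ}
\E H(\rho_S)=|\partial S|\log N-h_{\Gamma,S}+o(1).
\end{equation}
Here $|\partial S|$ is a maximal flow, and $h_{\Gamma,S}=\int x\log x\,d\mu(x)$ for a measure $\mu$ whose moments count families of non-crossing partitions. That paper ends by asking what happens for unequal dimensions and for edges that are not maximally entangled.

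Later work mostly concerns the closely related random tensor networks of Hayden et al.\ \cite{HNQ16}. Maximally entangled edges are now well understood. Hastings \cite{Ha17} found the asymptotic rank. Fitter, Loulidi and Nechita \cite{FLN24} and Hu and Nechita \cite{HN25} described the limiting spectrum by a partial order attached to the minimal cuts, the second paper allowing unequal dimensions. Xu, Fu, Qiao and Tao \cite{XFQT26} recently determined the limit of the largest eigenvalue.

For other link states, the closest work is that of Cheng, Lancien, Penington, Walter and Witteveen \cite{CLPWW24}, which treats networks with one minimal cut or with two non-intersecting ones. For nearly flat links they find the limiting spectrum. For links made of $m$ copies of a fixed state, they show that the entropy is the expected minimum of two fluctuating areas, up to an error $O(\log m)$. This expected minimum, and the square-root correction it produces, were first found in the physics literature \cite{MS19,MWW20,DW20,AP21}. The derivations in \cite{AP21,PR24} also have logarithmic accuracy.

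Our goal is an area law as precise as \eqref{eq:CNZ} for \emph{all graphs and all link states}. We replace $|\partial S|\log N$ by the mean $\bE X$ of a maximal flow with independent random capacities. We prove that, in every dimension,
\begin{equation}\label{eq:intro1}
\bigl|\E H(\rho_S)-\bE X\bigr|\leq k\log 2,
\end{equation}
where $k$ counts the vertices that meet both $S$ and $T$. When the dimensions grow, we prove that
\begin{equation}\label{eq:intro2}
\E H(\rho_S)=\bE X-h+o(1),
\end{equation}
where $h$ is determined by explicit sums over non-crossing partitions. The only hypothesis is that these bounded sums converge, which is true along a subsequence of every sequence of link states. Finally, when each link is flat or spread, in a sense that covers tensor powers, we obtain
\begin{equation}\label{eq:intro3}
\E H(\rho_S)=\bE X-\sum_\tau \bE[q_\tau\log q_\tau]-\sum_\tau \bE[q_\tau]\,h_\tau+o(1).
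\end{equation}
Here $\tau$ records which spread links a cut crosses, $q_\tau$ is a conditional probability that a cut of this type is minimal, and $h_\tau$ is a constant of the same nature as $h_{\Gamma,S}$. Equation \eqref{eq:CNZ} is the case of \eqref{eq:intro3} with no spread link. Compared with \cite{CLPWW24}, the restriction on the cuts disappears, and for tensor powers the error drops from $O(\log m)$ to $o(1)$. To our knowledge, the term $-\sum_\tau\bE[q_\tau\log q_\tau]$ is new even for two cuts.

Several tools are borrowed. Second moments are expanded over cuts as in \cite{DH10,HNQ16}, and higher moments over permutations as in \cite{CNZ10}. Reading one cut from each factor of a trace is modelled on the moment bounds for matrix series and matrix chaoses \cite{Bu01,BLNH25}; sequences of cuts also appear in \cite{XFQT26}. The step that removes the logarithmic loss is to truncate the state separately at every spectral scale, with errors that are integrable over all scales.

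Section \ref{sec:model} presents the model and Section \ref{sec:area} defines the area. The bound \eqref{eq:intro1} is proved in Section \ref{sec:finite}, the general law \eqref{eq:intro2} in Section \ref{sec:general}, and the formula \eqref{eq:intro3} in Section \ref{sec:explicit}. Gaussian networks are treated in Section \ref{sec:gauss}, and examples in Section \ref{sec:examples}.

\section{Random graph states with arbitrary links}\label{sec:model}

Let $\Gamma$ be a finite graph, possibly with loops and multiple edges. Each edge $e$ carries two subsystems of dimension $D_e\geq2$, one at each end, in a pure \emph{link state}
\[
\ket{\phi_e}=\sum_i\sqrt{\lambda_e(i)}\,\ket i\otimes\ket i ,
\]
where $i$ runs over the nonzero Schmidt coefficients. An independent Haar unitary $U_v$ acts on all the subsystems at the vertex $v$, and
\[
\ket\Psi=\Bigl[\bigotimes_v U_v\Bigr]\bigotimes_e\ket{\phi_e}.
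\]
The unitaries absorb local changes of basis, so the Schmidt form is no restriction. Given a partition $\{S,T\}$ of the subsystems, we put $\rho_S=\Tr_T\ket\Psi\bra\Psi$ and $H(\rho)=-\Tr\rho\log\rho$. Logarithms are natural, and $\E$ is the average over the unitaries.

A vertex is \emph{split} if it has subsystems in both $S$ and $T$. Let $k$ be the number of split vertices. For such a vertex, $D_v^S$ and $D_v^T$ are the dimensions of its two parts, and $D_v=D_v^SD_v^T$. The unitaries at the other vertices do not affect the spectrum of $\rho_S$, and we take them to be the identity.

A simple example is the black hole graph of \cite{CNZ13}. It is a path $V_1V_2V_3$ with two edges and four subsystems of dimension $N$. The set $T$ consists of $V_1$ and one subsystem of $V_2$, so that $k=1$.

We shall need truncated versions of $\Psi$. Let $\omega=(\omega_e)$ be independent random \emph{labels} with $\bP(\omega_e=i)=\lambda_e(i)$. The symbols $\bP$ and $\bE$ refer to this classical randomness. For a real function $a$ of the labels, put
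\[
\ket{\Psi[a]}=\Bigl[\bigotimes_v U_v\Bigr]\sum_\omega a(\omega)\sqrt{\bP(\omega)}\,\bigotimes_e\ket{\omega_e}\otimes\ket{\omega_e}.
\]
Let $M[a]$ be the matrix of coefficients of $\Psi[a]$, with rows indexed by $S$ and columns by $T$, and let $M=M[1]$. Then $\rho_S=MM^*$ and
\begin{equation}\label{eq:isometry}
\Tr\bigl(M[a]^*M[b]\bigr)=\bE[ab].
\end{equation}

\section{Defining the area for arbitrary links}\label{sec:area}

We build a network $\Net$ from $\Gamma$. Its nodes are the $k$ split vertices and two terminals. The terminal $\id$ merges all the vertices contained in $T$, and the terminal $\gamma$ merges all those contained in $S$. The edges of $\Net$ are of two kinds.
\begin{itemize}
\item The \emph{links} are the edges of $\Gamma$.
\item Each split vertex $v$ has two \emph{legs}: one to $\id$, of dimension $D_v^T$, and one to $\gamma$, of dimension $D_v^S$.
\end{itemize}
For a leg $e$, we let $\lambda_e$ be the uniform distribution on a set of that size, and we give $e$ an independent label $\omega_e$ as well.

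A \emph{cut} is a set $W$ of nodes containing $\id$ and not $\gamma$, so there are $2^k$ cuts. We write $\cross(W)$ for the set of edges with exactly one end in $W$.

\begin{definition}
The \emph{capacity} of an edge is the random variable $\xi_e=-\log\lambda_e(\omega_e)$. Put
\[
\xi(W)=\sum_{e\in\cross(W)}\xi_e,\qquad X=\min_W\xi(W),\qquad Z=\sum_We^{-\xi(W)}.
\]
Thus $X$ is the maximal flow from $\id$ to $\gamma$. The \emph{area} of $\{S,T\}$ is $\bE X$.
\end{definition}

Legs have deterministic capacities, so $X$ and $Z$ depend only on the labels of the links. In the black hole graph, $X=\log N+\min(\xi_1,\xi_2)$.

For maximally entangled links of dimension $N$, one has $X=|\partial S|\log N$ by \cite[Theorem 5.2]{CNZ13}. The network used there keeps the unsplit vertices as separate nodes. Each of them is tied to a terminal with capacity equal to its degree, so moving it to the side of that terminal never increases a cut.

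For two cuts $W,W'$, let $J$ be the set of edges joining $W\setminus W'$ to $W'\setminus W$. We have the submodular identity
\begin{equation}\label{eq:submod}
\xi(W)+\xi(W')=\xi(W\cap W')+\xi(W\cup W')+2\sum_{e\in J}\xi_e .
\end{equation}
Hence the minimal cuts are closed under intersection, and there is a smallest one, $W^*$. We consider the random variable
\[
Y=\bigl(W^*,(\omega_e)_{e\in\cross(W^*)}\bigr).
\]
For a value $y=(W,x)$ of $Y$, let $p_y=\bP(Y=y)$, and let $\xi(y)$ be the capacity of $W$ under the labels $x$. Since $e^{-\xi(y)}$ is the probability of the labels $x$,
\begin{equation}\label{eq:kraft}
\sum_ye^{-\xi(y)}\leq2^k .
\end{equation}

\begin{lemma}\label{lem:rank}
Let $\mathcal A$ be a set of values of $Y$ that is stable under changing the labels of the legs. Then, for every choice of the unitaries, $\rk M[\one_{Y\in\mathcal A}]\leq|\mathcal A|$.
\end{lemma}

\begin{proof}
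We claim that $W^*=W$ if and only if
\begin{itemize}
\item[(i)] $\xi(W')>\xi(W)$ for all cuts $W'\subsetneq W$, and
\item[(ii)] $\xi(W')\geq\xi(W)$ for all cuts $W'\supseteq W$.
\end{itemize}
Necessity is clear. Conversely, \eqref{eq:submod} and (ii) give $\xi(W')\geq\xi(W\cap W')$ for any cut $W'$. By (i) this is at least $\xi(W)$, with equality only if $W'\supseteq W$.

Fix $W$ and the labels of the links in $\cross(W)$. Then (i) involves only the links inside $W$, and (ii) only the links outside $W$. Let $a$ be the indicator of the event that $W^*=W$ and these labels occur. It follows that $\Psi[a]$ is a product of a vector on the vertices in $W$ and a vector on the other vertices. Its Schmidt rank across $\{S,T\}$ is therefore at most
\[
\prod_{v\in W\text{ split}}D_v^S\prod_{v\notin W\text{ split}}D_v^T .
\]
This is the number of labellings of the legs in $\cross(W)$. Summing over the events of this form that make up $\{Y\in\mathcal A\}$ proves the lemma.
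\end{proof}

\section{Area law in fixed dimension}\label{sec:finite}

We first prove a law that involves no limit. Below, $H(Y)$ is the Shannon entropy.

\begin{theorem}\label{thm:finite}
For every graph, every partition and all link states,
\[
\bE X-k\log2\leq\bE[-\log Z]\leq\E H(\rho_S)\leq\max_{(U_v)}H(\rho_S)\leq H(Y)\leq\bE X+k\log2 .
\]
\end{theorem}

\begin{proof}
The first inequality holds because $Z\leq2^ke^{-X}$. For the last one, Jensen's inequality and \eqref{eq:kraft} give
\[
H(Y)-\bE X=\sum_yp_y\log\frac{e^{-\xi(y)}}{p_y}\leq k\log2 .
\]

\emph{Upper bound.} Fix the unitaries, and let $\varrho_1\geq\varrho_2\geq\cdots$ be the eigenvalues of $\rho_S$. For $t>0$, let $\mathcal A=\{y:p_y>t\}$. By Lemma \ref{lem:rank} and \eqref{eq:isometry}, $M$ is the sum of a matrix of rank at most $|\mathcal A|$ and a matrix of squared Hilbert--Schmidt norm $\bP(Y\notin\mathcal A)$. The Eckart--Young theorem gives $\sum_{j>|\mathcal A|}\varrho_j\leq\bP(Y\notin\mathcal A)$. Hence
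\[
\sum_j\min(\varrho_j,t)\leq t|\mathcal A|+\bP(Y\notin\mathcal A)=\sum_y\min(p_y,t).
\]
We obtain $H(\rho_S)\leq H(Y)$ from the identity
\[
-x\log x=\int_0^\infty\bigl(\min(x,t)-x\one_{t>1}\bigr)\frac{dt}t-x .
\]

\emph{Lower bound.} Let $M'=M[a]$ and $\rho'=M'M'^*$. We first show that
\begin{equation}\label{eq:mixed}
\E\Tr(\rho_S\rho')\leq\bE[a^2Z].
\end{equation}
The trace on the left is the expectation, in the vector $\Psi\otimes\Psi[a]$, of the operator that swaps the two copies of $S$. At a split vertex, let $F_v^S$ swap the two copies of the part in $S$, and let $F_v$ swap the two copies of the whole vertex. The average of $(U_v^*)^{\otimes2}F_v^SU_v^{\otimes2}$ is a combination of $I$ and $F_v$. Taking traces against these two operators shows that it equals
\[
\frac{D_v^S\bigl((D_v^T)^2-1\bigr)}{D_v^2-1}\,I+\frac{D_v^T\bigl((D_v^S)^2-1\bigr)}{D_v^2-1}\,F_v .
\]
The two coefficients lie in $[0,1/D_v^S]$ and $[0,1/D_v^T]$ respectively. Expand the product over $v$, and let $W$ consist of $\id$ and the split vertices where $I$ is chosen. This gives
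\[
\E\Tr(\rho_S\rho')\leq\sum_W\Tr(\sigma_W\sigma_W')\prod_{\text{legs }e\in\cross(W)}e^{-\xi_e},
\]
where $\sigma_W$ and $\sigma'_W$ are the marginals outside $W$ of $\Psi$ and $\Psi[a]$, taken before the unitaries act. Both are block diagonal in the labels $x$ of the links in $\cross(W)$, because a copy of these labels has been traced out. Their blocks are positive, with traces $\bP(x)$ and $\bE[a^2\one_x]$. So $\Tr(\sigma_W\sigma'_W)\leq\sum_x\bP(x)\,\bE[a^2\one_x]$, and \eqref{eq:mixed} follows.

Now let $u>0$ and $A=I+u\rho_S$. Expanding $\|A^{-1/2}M-A^{1/2}M'\|_2^2\geq0$ and using \eqref{eq:isometry}, we get
\[
\Tr\frac{\rho_S}{1+u\rho_S}\geq2\,\bE a-\bE a^2-u\Tr(\rho_S\rho').
\]
Average, apply \eqref{eq:mixed}, and choose $a=1/(1+uZ)$. The result is
\[
\E\Tr\frac{\rho_S}{1+u\rho_S}\geq\bE\,\frac1{1+uZ}.
\]
The inequality $\E H(\rho_S)\geq\bE[-\log Z]$ now follows from
\begin{equation}\label{eq:log}
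-\log x=\int_0^\infty\Bigl(\frac1{1+ux}-\one_{u<1}\Bigr)\frac{du}u . \qedhere
\end{equation}
\end{proof}

For $k=0$ all the terms coincide, which is the exact law of \cite{CNZ13} for adapted marginals. In general, random unitaries are within $2k\log2$ of the best ones. This extends the comparison made for the transport problem in \cite[Section 7]{CNZ13} to arbitrary shared pure states. Section \ref{sec:examples} shows that the linear growth in $k$ is necessary on both sides.

\section{A general area law with its constant term}\label{sec:general}

We now define the quantities that determine the constant term. Fix $p\geq2$. For $\sigma\in\Sym_p$, let $|\sigma|$ be $p$ minus the number of cycles of $\sigma$. Let $\gamma$ also denote the cycle $r\mapsto r-1\pmod p$. We identify the non-crossing partitions with
\[
NC(p)=\{\sigma:|\sigma|+|\gamma^{-1}\sigma|=p-1\},
\]
a set of at most $4^p$ elements \cite{NS06}.

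We view $\sigma$ as the matching of the \emph{positions} $1,\dots,2p$ that pairs $2r-1$ with $2\sigma(r)$. Thus $\id$ pairs $(1,2),(3,4),\dots$, while $\gamma$ pairs $(2,3),\dots,(2p,1)$.

Let $\beta\in\Sym_p^k$ assign a permutation to each split vertex, and put $\beta_\id=\id$ and $\beta_\gamma=\gamma$. For an edge $e=uv$ of $\Net$, the union of the matchings $\beta_u$ and $\beta_v$ divides the positions into \emph{circuits}, one for each cycle of $\beta_u^{-1}\beta_v$. Write $2|\ell|$ for the number of positions on a circuit $\ell$. The numbers $|\ell|-1$ for the circuits of $e$ add up to $|\beta_u^{-1}\beta_v|$.

Give each circuit $\ell$ of each edge $e$ an independent label with law $\lambda_e$, and let $\xi_\ell$ be the corresponding capacity. A position $n$ lies on exactly one circuit of every edge. It therefore sees a system of capacities $\xi^{(n)}$ with the same law as $\xi$, whose maximal flow we call $X^{(n)}$. Put
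\[
X_\beta=\min_{1\leq n\leq2p}X^{(n)},\qquad
\Delta_\beta=\sum_\ell(|\ell|-1)\,\xi_\ell-(p-1)X_\beta ,
\]
where the sum runs over the circuits of all edges.

Call $n$ \emph{inner} if $2\leq n\leq2p-1$. For inner $n$, let $W_n$ be the set of nodes $v$ such that the $\beta_v$-partner of $n$ is smaller than $n$ if $n$ is even, and larger than $n$ if $n$ is odd. This set contains $\id$ and not $\gamma$, so it is a cut. For a circuit $\ell$ of an edge $e$, let $j(\ell)$ be the number of inner positions $n$ on $\ell$ such that $e\in\cross(W_n)$.

\begin{lemma}\label{lem:circuits}
Every circuit satisfies $j(\ell)\leq2|\ell|-2$, and
\begin{equation}\label{eq:Delta}
2\Delta_\beta=\sum_{n\text{ inner}}\bigl(\xi^{(n)}(W_n)-X_\beta\bigr)+\sum_\ell\bigl(2|\ell|-2-j(\ell)\bigr)\xi_\ell .
\end{equation}
All the terms on the right are nonnegative.
\end{lemma}

\begin{proof}
The edge $e$ is in $\cross(W_n)$ exactly when the two neighbours of $n$ on its circuit lie on opposite sides of $n$. This fails at the smallest and at the largest position of the circuit, which proves the bound. For any weights $w_\ell$ on the circuits, double counting gives
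\begin{equation}\label{eq:double}
\sum_{n\text{ inner}}w^{(n)}(W_n)=\sum_\ell j(\ell)\,w_\ell ,
\end{equation}
where $w^{(n)}$ denotes the weights seen from $n$. Take $w_\ell=\xi_\ell$, and note that there are $2p-2$ inner positions.
\end{proof}

From now on, the graph and the partition are fixed, while the dimensions and the link states depend on a parameter $N\to\infty$. Put
\[
\Lambda_p(N)=\sum_{\beta\in NC(p)^k}\bE\,e^{-\Delta_\beta}.
\]
By Lemma \ref{lem:circuits}, $0\leq\Lambda_p(N)\leq4^{kp}$. Every sequence of link states therefore has a subsequence along which all these numbers converge.

\begin{theorem}[Area law for arbitrary link states]\label{thm:main}
Suppose that $D_e\to\infty$ for every edge of $\Gamma$, and that $\Lambda_p(N)\to\Lambda_p$ for every $p\geq2$. There is a unique finite measure $\eta$ on $[0,\infty)$ with
\[
\int x^{p-2}\,d\eta(x)=\frac{\Lambda_p}{p-1}\qquad(p\geq2).
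\]
The limit
\[
h=\lim_{z\to\infty}\Bigl(\int\frac z{1+zx}\,d\eta(x)-\log z\Bigr)
\]
exists, $|h|\leq k\log2$, and
\[
\E H(\rho_S)=\bE X-h+o(1).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: truncation at each scale.} For real $s$, let $M_s=M[\one_{X>s}]$ and $\rho_s=M_sM_s^*$. Then $\Tr\rho_s=\bP(X>s)$. By Lemma \ref{lem:rank}, the rank of $M-M_s$ is at most $r_s=\#\{y:\xi(y)\leq s\}$. By \eqref{eq:kraft},
\[
\int_{\mathbb R}e^{-s}r_s\,ds=\sum_ye^{-\xi(y)}\leq2^k .
\]
The function $f_u(x)=x/(1+ux)$ increases from $0$ to $1/u$. A perturbation of rank $r$ shifts the ordered singular values by at most $r$ places, so
\[
|\Tr f_u(\rho_S)-\Tr f_u(\rho_s)|\leq r_s/u .
\]
Fix $z>0$ and substitute $u=ze^s$ in \eqref{eq:log}. This gives
\[
H(\rho_S)=\int_{\mathbb R}\bigl(\Tr f_{ze^s}(\rho_S)-\one_{s<-\log z}\bigr)\,ds .
\]
Replacing $\rho_S$ by $\rho_s$ in the integrand changes the integral by at most $2^k/z$. Moreover,
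\[
f_u(x)=x-\frac{ux^2}{1+ux},\qquad
\int_{\mathbb R}\bigl(\bP(X>s)-\one_{s<-\log z}\bigr)\,ds=\bE X+\log z .
\]
Let $\varrho_{s,j}$ be the eigenvalues of $\rho_s$, and define the positive measure
\[
\eta_N=\E\int_{\mathbb R}\sum_je^s\varrho_{s,j}^2\,\delta_{e^s\varrho_{s,j}}\,ds .
\]
We have shown that, for all $N$ and $z$,
\begin{equation}\label{eq:local}
\Bigl|\E H(\rho_S)-\bE X+\int\frac z{1+zx}\,d\eta_N(x)-\log z\Bigr|\leq\frac{2^k}z .
\end{equation}

\emph{Step 2: the moments of $\eta_N$.} For $p\geq2$,
\[
\int x^{p-2}\,d\eta_N(x)=\int_{\mathbb R}e^{(p-1)s}\,\E\Tr\rho_s^p\,ds .
\]
In $\Tr(M_sM_s^*)^p$, put the $n$-th factor at position $n$. The indices in $T$ are contracted along the matching $\id$, and those in $S$ along $\gamma$. We use the Weingarten formula \cite{CS06}: for a Haar unitary of size $D\geq p$,
\[
\E\prod_{r=1}^pU_{i_rj_r}\overline{U_{i'_rj'_r}}
=\sum_{\alpha,\sigma\in\Sym_p}\Wg(D,\alpha^{-1}\sigma)\prod_{r=1}^p\delta_{i_r,i'_{\alpha(r)}}\delta_{j_r,j'_{\sigma(r)}},
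\]
where $D^p\Wg(D,\pi)=O(D^{-|\pi|})$ and $D^p\Wg(D,\id)\to1$.

At a split vertex $v$, write $\beta_v$ for the permutation $\sigma$. Summing over the row indices and over $\alpha$ gives the weight
\[
\sum_\alpha D_v^p\Wg(D_v,\alpha^{-1}\beta_v)\,(D_v^T)^{-|\alpha|}(D_v^S)^{-|\gamma^{-1}\alpha|}
=A_v(\beta_v)\,(D_v^T)^{-|\beta_v|}(D_v^S)^{-|\gamma^{-1}\beta_v|},
\]
which defines $A_v(\beta_v)$. The contribution of $\alpha$ to $A_v(\beta_v)$ is $O\bigl((D_v^T)^{-a}(D_v^S)^{-b}\bigr)$, with
\[
a=|\alpha|+|\alpha^{-1}\beta_v|-|\beta_v|\geq0,\qquad
b=|\gamma^{-1}\alpha|+|\alpha^{-1}\beta_v|-|\gamma^{-1}\beta_v|\geq0 .
\]
Hence $A_v$ is bounded. If $\beta_v\in NC(p)$, then $a+b\geq2|\alpha^{-1}\beta_v|$. Only $\alpha=\beta_v$ survives in the limit, and $A_v(\beta_v)\to1$. The factor that multiplies $A_v(\beta_v)$ is the product of $e^{-(|\ell|-1)\xi_\ell}$ over the circuits of the two legs of $v$.

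The column indices force the label of each link $e$ to be constant on each of its circuits. A circuit with label $i$ has weight $\lambda_e(i)^{|\ell|}=\lambda_e(i)\,e^{-(|\ell|-1)\xi_\ell}$. The $2p$ truncations multiply to $\one_{X_\beta>s}$. Therefore
\[
\E\Tr\rho_s^p=\sum_{\beta\in\Sym_p^k}\prod_vA_v(\beta_v)\;
\bE\Bigl[e^{-\sum_\ell(|\ell|-1)\xi_\ell}\,\one_{X_\beta>s}\Bigr].
\]
Integrating against $e^{(p-1)s}\,ds$, we obtain
\begin{equation}\label{eq:moments}
\int x^{p-2}\,d\eta_N(x)=\frac1{p-1}\sum_{\beta\in\Sym_p^k}\prod_vA_v(\beta_v)\;\bE\,e^{-\Delta_\beta}.
\end{equation}

Suppose that $\beta_v\notin NC(p)$ for some $v$. Each $W_n$ crosses exactly one leg of $v$, so the numbers $j(\ell)$ for the circuits of these two legs add up to $2p-2$. The numbers $2|\ell|-2$ add up to $2|\beta_v|+2|\gamma^{-1}\beta_v|$, which is larger. By \eqref{eq:Delta}, $2\Delta_\beta\geq\log\min(D_v^S,D_v^T)\to\infty$. Thus \eqref{eq:moments} converges to $\Lambda_p/(p-1)$.

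\emph{Step 3: the limit.} The limiting moments grow at most exponentially. By the method of moments, they determine a unique finite measure $\eta$, and $\eta_N\to\eta$ weakly. The sequence $\bE X-\E H(\rho_S)$ lies in $[-k\log2,k\log2]$ by Theorem \ref{thm:finite}. By \eqref{eq:local}, each of its limit points $h'$ satisfies
\[
\Bigl|\int\frac z{1+zx}\,d\eta(x)-\log z-h'\Bigr|\leq\frac{2^k}z\qquad\text{for all }z>0 .
\]
Letting $z\to\infty$ shows that $h$ exists and that $h'=h$.
\end{proof}

No subsequence is needed if, for every edge of $\Net$, there is a constant $c_e$ such that $\xi_e-c_e\log N$ converges in law. Indeed, $\Delta_\beta$ is the maximum of finitely many linear forms in the independent variables $\xi_\ell$, so it converges in law in $[0,\infty]$.

This covers the two situations asked about in \cite{CNZ13}. The first is that of maximally entangled links of dimensions $d_eN$; see also \cite{HN25}. The second is that of generic links, drawn uniformly from the unit sphere of $\mathbb C^N\otimes\mathbb C^N$. By the Marchenko--Pastur theorem, the condition holds for almost every realization of such links.

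\section{Explicit corrections for flat and spread links}\label{sec:explicit}

We now evaluate the constant for a class of links that includes those far from maximally entangled.

\begin{definition}
An edge of $\Net$ is \emph{flat} if $\lambda_e$ is uniform on $N^{c_e}$ points for a fixed $c_e>0$. It is \emph{spread} if
\[
\sup_{t\in\mathbb R}\bP(t\leq\xi_e\leq t+1)\to0 .
\]
\end{definition}

In this section, $N$ tends to infinity along a sequence of real numbers, and each $D_e$ is a fixed positive power of $N$. The legs are then flat. We assume that each link is flat or spread. In both cases $\xi_e\to\infty$ in probability.

The \emph{type} of a cut $W$ is the set of spread links in $\cross(W)$, each oriented out of $W$. Below, $\tau$ ranges over the types that occur. Let $c(W)$ be the sum of $c_e$ over the flat edges in $\cross(W)$, and let $b_\tau$ be the minimum of $c(W)$ over the cuts of type $\tau$. Put
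\[
X_\tau=b_\tau\log N+\sum_{e\in\tau}\xi_e,\qquad
q_\tau=\bP\bigl(X=X_\tau\bigm|(\omega_e)_{e\in\tau}\bigr).
\]
Note that $X=\min_\tau X_\tau$.

Each type has a network $\Net_\tau$ with flat edges only. To build it, merge the tail of every link of $\tau$ with $\id$ and its head with $\gamma$. Then merge the two ends of every other spread link, and delete all the spread links. The cuts of $\Net_\tau$ are the cuts of type $\tau$, so its maximal flow for the capacities $c_e$ is $b_\tau$.

Say that $\beta\in\Sym_p^k$ \emph{lives on} $\Net_\tau$ if it takes equal values on merged nodes. For such $\beta$, the flow argument of \cite{CNZ10} gives
\begin{equation}\label{eq:flow}
\sum_{e=uv\text{ flat}}c_e\,|\beta_u^{-1}\beta_v|\geq(p-1)\,b_\tau .
\end{equation}
To see this, decompose a maximal flow into weighted paths and apply the triangle inequality along each path. Let $B_\tau(p)$ be the set of those $\beta$ for which equality holds. Equality forces $\beta_v\in NC(p)$ for the nodes on the paths, and $\beta_u=\beta_v$ across every edge that no path uses. Every node is connected to a terminal, so $B_\tau(p)\subseteq NC(p)^k$.

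The numbers $|B_\tau(p)|$ are the moments of a compactly supported probability measure $\mu_\tau$ on $[0,\infty)$, with mean $1$. This is the limiting law studied in \cite{CNZ10,FLN24,HN25}, and we recall why it exists. The Gaussian network on $\Net_\tau$ with maximally entangled links (see Section \ref{sec:gauss}) has a marginal $\tilde\rho$ of rank at most $N^{b_\tau}$. By Wick's formula and \eqref{eq:flow}, $N^{(p-1)b_\tau}\E\Tr\tilde\rho^p\to|B_\tau(p)|\leq4^{kp}$. So $\mu_\tau$ is the limit of the mean empirical law of the $N^{b_\tau}$ largest eigenvalues of $N^{b_\tau}\tilde\rho$. We put
\[
h_\tau=\int x\log x\,d\mu_\tau(x).
\]

\begin{theorem}\label{thm:explicit}
If every link is flat or spread, then
\[
\E H(\rho_S)=\bE X-\sum_\tau\bE[q_\tau\log q_\tau]-\sum_\tau\bE[q_\tau]\,h_\tau+o(1).
\]
\end{theorem}

If all links are maximally entangled of dimension $N$, there is a single type, $q_\tau=1$, and we recover \eqref{eq:CNZ}. The proof of the theorem rests on two lemmas.

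\begin{lemma}\label{lem:gap}
For distinct types $\tau,\tau'$ and fixed $R\geq0$,
\[
\bP\bigl(X_\tau\leq X+R,\ X_{\tau'}\leq X+R\bigr)\to0 .
\]
Consequently $\bP(0<X_\tau-X\leq R)\to0$ and $\sum_\tau\bE q_\tau\to1$.
\end{lemma}

\begin{proof}
Suppose that some link $e$ occurs, with either orientation, in only one of the two types. Given the other labels, the event confines $\xi_e$ to an interval of length $2R$. Its probability tends to $0$ because $e$ is spread.

Otherwise some link $e$ occurs in both types with opposite orientations. Apply \eqref{eq:submod} to cuts that attain $X_\tau$ and $X_{\tau'}$. It gives $2\xi_e\leq X_\tau+X_{\tau'}-2X\leq2R$, and again the probability tends to $0$.

The consequences follow because some type always attains $X$, and $\bE q_\tau=\bP(X=X_\tau)$.
\end{proof}

\begin{lemma}\label{lem:terms}
Let $p\geq2$ and $\beta\in\Sym_p^k$. If $\beta\in B_\tau(p)$, then $\bE e^{-\Delta_\beta}=\bE q_\tau^p+o(1)$. If $\beta$ belongs to none of the sets $B_\tau(p)$, then $\bE e^{-\Delta_\beta}\to0$.
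\end{lemma}

\begin{proof}
Suppose that $\beta$ lives on $\Net_\tau$. Each link of $\tau$ then has a single circuit, so $X_\tau$ has the same value at all positions. The other spread links have only circuits with $|\ell|=1$. Hence
\begin{equation}\label{eq:Deltatau}
\Delta_\beta=\Bigl(\sum_{e=uv\text{ flat}}c_e|\beta_u^{-1}\beta_v|-(p-1)b_\tau\Bigr)\log N+(p-1)(X_\tau-X_\beta),
\end{equation}
and both terms are nonnegative.

\emph{The terms that vanish.} Let $\beta$ be arbitrary, and assume that $\bE e^{-\Delta_\beta}$ does not tend to $0$. Then, for some $R$ and along a subsequence, the event $\{2\Delta_\beta\leq R\}$ has probability bounded away from $0$. All capacities tend to infinity in probability, so \eqref{eq:Delta} forces $j(\ell)=2|\ell|-2$ for every circuit. On this event we also have
\[
X_\beta\leq\xi^{(n)}(W_n)\leq X_\beta+R\qquad\text{for all inner }n .
\]

Let $\mathcal L_n$ be the set of circuits through $n$ of the spread links in $\cross(W_n)$. Then $\xi^{(n)}(W_n)$ is a deterministic number plus $\sum_{\ell\in\mathcal L_n}\xi_\ell$. If $\mathcal L_n\neq\mathcal L_{n'}$, the difference $\xi^{(n)}(W_n)-\xi^{(n')}(W_{n'})$ contains an independent spread summand, and it lies in $[-R,R]$ with vanishing probability. So all the $\mathcal L_n$ are equal to one set $\mathcal L$.

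A circuit in $\mathcal L$ has $j(\ell)=2p-2$, so it contains every position. Any other circuit of a spread link has $j(\ell)=0$, so $|\ell|=1$. Thus a spread link $uv$ either has a single circuit and is crossed by every $W_n$, or has $\beta_u=\beta_v$.

It follows that, on our event, $\xi^{(2)}(W_n)=\xi^{(n)}(W_n)\leq X^{(2)}+R$ for every inner $n$. By Lemma \ref{lem:gap}, applied at position $2$, all the $W_n$ have the same type $\tau$.

Consider a link of $\tau$, oriented from $u$ to $v$. Since $u\in W_n$ for all inner $n$, every even $n<2p$ has a smaller $\beta_u$-partner. This forces the pairs $(1,2),(3,4),\dots$ in turn, so $\beta_u=\id$. Since $v\notin W_n$, every even $n<2p$ has a larger $\beta_v$-partner. This forces the pairs $(2p-2,2p-1),(2p-4,2p-3),\dots$ in turn, so $\beta_v=\gamma$. Hence $\beta$ lives on $\Net_\tau$, and \eqref{eq:Deltatau} shows that $\beta\in B_\tau(p)$.

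\emph{The terms that remain.} Let $\beta\in B_\tau(p)$. By \eqref{eq:Deltatau} and Lemma \ref{lem:gap}, applied at each position,
\[
\bE e^{-\Delta_\beta}=\bP\bigl(X^{(n)}=X_\tau\text{ for all }n\bigr)+o(1).
\]
Each spread link outside $\tau$ has $p$ independent labels, one for each odd position. Conditioning on the labels of $\tau$, we find
\[
\bP\bigl(X^{(n)}=X_\tau\text{ for all odd }n\bigr)=\bE q_\tau^p .
\]
It remains to show that this last event implies $X^{(n)}=X_\tau$ for even $n$ too. We do so by gluing flows.

Every $W_n$ has type $\tau$. Apply \eqref{eq:double} with weight $c_e$ on the circuits of each flat edge $e$, and weight $0$ on the others. Together with equality in \eqref{eq:flow}, this gives
\[
(2p-2)\,b_\tau=\sum_{n\text{ inner}}c(W_n)+\sum_{e\text{ flat}}c_e\sum_{\ell\text{ of }e}\bigl(2|\ell|-2-j(\ell)\bigr).
\]
So $c(W_n)=b_\tau$ for every inner $n$, and $j(\ell)=2|\ell|-2$ for the circuits of flat edges. Call an edge $uv$ a \emph{wall} if $\beta_u\neq\beta_v$. A wall is flat or belongs to $\tau$, so it has the same capacity at all positions. By the above, it is crossed by some $W_n$.

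Assume that $X^{(n')}=X_\tau$ for all odd $n'$, and choose a maximal flow $f^{(n')}$ for each. Every $W_n$ is a minimal cut at each odd position. So all these flows saturate every edge of $\cross(W_n)$ in the outward direction. In particular, they agree on the walls.

Now let $n$ be even, and define a flow $f$ as follows. On a wall, use the common value. On an edge with $\beta_u=\beta_v=\sigma$, use $f^{(n')}$, where $n'$ is the $\sigma$-partner of $n$. The positions $n$ and $n'$ share a circuit of that edge, so $f$ respects the capacities $\xi^{(n)}$. On all the edges at a given node $v$, $f$ coincides with the flow of the $\beta_v$-partner of $n$. Hence $f$ is conserved at the nonterminal nodes and has value $X_\tau$. Thus $X^{(n)}\geq X_\tau$, and the reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
It suffices to work along subsequences on which each $q_\tau$ converges in law to some $Q_\tau\in[0,1]$. The sets $B_\tau(p)$ are disjoint for $p\geq2$, so Lemma \ref{lem:terms} gives
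\[
\Lambda_p=\sum_\tau|B_\tau(p)|\,\bE Q_\tau^p=\int x^{p-1}\,d\theta(x),
\quad\text{where}\quad
\theta=\sum_\tau\bE\int Q_\tau y\,\delta_{Q_\tau y}\,d\mu_\tau(y).
\]
The measure $\theta$ has compact support, and its mass is $\sum_\tau\bE Q_\tau=1$ by Lemma \ref{lem:gap}. Comparing moments, we see that $d\eta(x)=\theta((x,\infty))\,dx$. Therefore
\[
\int\frac z{1+zx}\,d\eta(x)-\log z=\int\log\Bigl(x+\frac1z\Bigr)\,d\theta(x).
\]
By monotone convergence,
\[
h=\int\log x\,d\theta(x)=\sum_\tau\bigl(\bE[Q_\tau\log Q_\tau]+\bE[Q_\tau]\,h_\tau\bigr).
\]
The function $q\log q$ is continuous on $[0,1]$, so the result follows from Theorem \ref{thm:main}.
\end{proof}

\section{Gaussian tensor networks}\label{sec:gauss}

We transfer the results to the model of \cite{HNQ16,CLPWW24,FLN24}. Let $\Net$ be any network with terminals $\id,\gamma$ and $k$ other nodes, each connected to a terminal by some path. All its edges are links, and there are no legs. At each nonterminal node, take an independent standard complex Gaussian vector $g_v$, and put
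\[
\ket\Psi=\Bigl[\bigotimes_v\bra{g_v}\Bigr]\bigotimes_e\ket{\phi_e}.
\]
Let $S$ and $T$ be the subsystems at $\gamma$ and at $\id$, and let $D_S$ be the dimension of $S$. Put $\tilde\rho=\Tr_T\ket\Psi\bra\Psi$ and $\rho_S=\tilde\rho/\Tr\tilde\rho$. The classical quantities are defined as before.

\begin{theorem}\label{thm:gauss}
For all link states,
\[
\bE X-k\log2\leq\bE[-\log Z]\leq\E H(\tilde\rho)\leq H(Y)\leq\bE X+k\log2 .
\]
If every link is flat or spread, the formula of Theorem \ref{thm:explicit} holds for $\E H(\tilde\rho)$. Finally, with $\varepsilon=2^k\max_e\sum_i\lambda_e(i)^2$,
\[
|\E H(\rho_S)-\E H(\tilde\rho)|\leq\sqrt\varepsilon\,\log D_S+\varepsilon .
\]
\end{theorem}

\begin{proof}
Define $M[a]$ with $\bra{g_v}$ in place of $U_v$. The earlier proofs used the unitaries in four places.
\begin{enumerate}
\item The identity \eqref{eq:isometry} now holds on average, since $\E\ket{g_v}\bra{g_v}=I$. It was used only in estimates that are linear in it, so these hold on average. The same applies to the normalization of the trace in the integral formulas for $H$.
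\item In Lemma \ref{lem:rank}, each product vector now has Schmidt rank at most one, as required when there are no legs.
\item The bound \eqref{eq:mixed} follows as before from $\E(\ket{g_v}\bra{g_v})^{\otimes2}=I+F_v$.
\item Wick's formula replaces the Weingarten formula and gives \eqref{eq:moments} with $A_v=1$.
\end{enumerate}
The first three points give the stated bounds and \eqref{eq:local}. Lemmas \ref{lem:gap} and \ref{lem:terms} do not use the legs, and Lemma \ref{lem:terms} evaluates every term of \eqref{eq:moments}. Every node of $\Net_\tau$ is still connected to a terminal, so $|B_\tau(p)|\leq4^{kp}$. Step 3 of Theorem \ref{thm:main} and the proof of Theorem \ref{thm:explicit} then apply unchanged.

For the last claim, let $\nu=\Tr\tilde\rho$, so that $\E\nu=1$ and $H(\tilde\rho)=\nu H(\rho_S)-\nu\log\nu$. By the formula in (3),
\[
\E\nu^2=\sum_K\ \prod_{e\text{ leaving }K}\ \sum_i\lambda_e(i)^2,
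\]
where $K$ runs over the sets of nonterminal nodes. Some edge leaves each nonempty $K$, so $\operatorname{Var}\nu\leq\varepsilon$. We conclude from $\E|\nu-1|\leq\sqrt\varepsilon$ and $0\leq\E[\nu\log\nu]\leq\operatorname{Var}\nu$.
\end{proof}

\section{Some results for tensor power links}\label{sec:examples}

Fix entangled states $\phi_e$, and place $\phi_e^{\otimes m}$ on the edge $e$. Take $N=e^m$. The capacity $\xi_e$ is a sum of $m$ independent copies of a bounded variable. Call the mean of this variable $H_e$ and its variance $\sigma_e^2$; legs are included, with $\sigma_e=0$.

A link is flat if $\sigma_e=0$, and otherwise it is spread by the Berry--Esseen theorem. So Theorem \ref{thm:explicit} applies to every graph. It also applies to the normalized state of a Gaussian network, since $\varepsilon$ is exponentially small in $m$ while $\log D_S=O(m)$.

\subsection*{Arbitrary graphs}
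The two leading terms have a simple form.

\begin{corollary}
Let $A=\min_W\sum_{e\in\cross(W)}H_e$, let $\mathcal W$ be the set of cuts attaining this minimum, and let $\zeta_e$ be independent standard normal variables. In both models,
\[
\E H(\rho_S)=mA-\sqrt m\;\bE\max_{W\in\mathcal W}\sum_{e\in\cross(W)}\sigma_e\zeta_e+O(1).
\]
\end{corollary}

\begin{proof}
By the mean central limit theorem \cite{Go10}, a sum of $m$ i.i.d.\ variables with finite third moment is at bounded Wasserstein-$1$ distance from the Gaussian with the same mean and variance. Since $X$ is $1$-Lipschitz in each capacity, replacing each $\xi_e$ by $mH_e-\sqrt m\,\sigma_e\zeta_e$ changes $\bE X$ by $O(1)$. Discarding the cuts outside $\mathcal W$ then costs $o(1)$, by Gaussian tail bounds. Apply Theorem \ref{thm:finite} or Theorem \ref{thm:gauss}.
\end{proof}

\subsection*{Black hole graph}
Put $m$ copies of the same state on both edges of the graph of Section \ref{sec:model}. Let $D$ be its local dimension, and let $H_0$ and $\sigma^2$ be the mean and variance of its capacity.

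\subsubsection*{First case: $\sigma=0$}
There is a single type, and $B_\tau(p)=NC(p)$. So $\mu_\tau$ is the Marchenko--Pastur law, and
\[
\E H(\rho_S)=m(\log D+H_0)-\frac12+o(1),
\]
in agreement with \cite{CNZ13}.

\subsubsection*{Second case: $\sigma>0$}
There are two types, one for each link. In both networks $\Net_\tau$ the vertex $V_2$ is merged with a terminal, so $h_\tau=0$. For the first type, $q_\tau=\bP(\xi_2\geq\xi_1\mid\xi_1)$. The atoms of $\xi_1$ become small, so $q_\tau$ converges in law to the uniform distribution on $[0,1]$. By symmetry, the correction is $-2\int_0^1q\log q\,dq=\frac12$.

Next, $\bE X=m(\log D+H_0)-\frac12\bE|\xi_1-\xi_2|$. If $\chi$ is the characteristic function of the capacity of one copy, then
\[
\bE|\xi_1-\xi_2|=\frac2\pi\int_0^\infty\frac{1-|\chi(t)|^{2m}}{t^2}\,dt=2\sigma\sqrt{m/\pi}+o(1).
\]
The second equality holds because $|\chi(t)|^2=e^{-\sigma^2t^2+O(t^4)}$ near $0$ and $|\chi|<1$ almost everywhere. We conclude that
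\[
\E H(\rho_S)=m(\log D+H_0)-\sigma\sqrt{m/\pi}+\frac12+o(1).
\]

The constant has changed sign between the two cases. For $k$ disjoint copies of this graph, $\E H(\rho_S)-\bE X$ tends to $-k/2$ or to $+k/2$. Hence the constant $\log2$ in \eqref{eq:intro1} cannot be lowered below $1/2$ on either side.

\section{Perspectives and open questions}

We have extended the area law of \cite{CNZ13}, with its constant term, to arbitrary link states. The area becomes an expected maximal flow. Competition between cuts lowers the entropy when their capacities stay tied, and raises it above the area when the capacities fluctuate widely.

Some questions remain. For general links the constant $h$ is determined through moments, as $h_{\Gamma,S}$ is in \cite{CNZ13}. We have reduced it to flat networks only for flat and spread links, and we give no new way to evaluate $h_\tau$ itself. We also have no rate for the $o(1)$ terms, and the best constant in \eqref{eq:intro1} is only located in $[1/2,\log2]$.

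Finally, Lemma \ref{lem:rank} uses the fact that the two ends of a link carry the same Schmidt label, and Section \ref{sec:explicit} uses the independence of different links. It would be interesting to know what replaces the random maximal flow for mixed or correlated link states.

\end{document}
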